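\documentclass[11pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath}

\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Heis}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Bx}{\mathrm{Box}}

\newtheorem{The}{Theorem}[section]
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Exa}[The]{Example}

\begin{document}
\title{Blow-up estimates in two step groups through singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\textsc{Abstract.}}
{\small
We give a short proof of Magnani's estimates for the Riemannian surface
measure of small balls on a $C^{1,1}$ submanifold of a two step group.
In one fixed chart, every such ball is comparable to a rectangular box whose
sides are determined by the singular values of a matrix. The estimates follow
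by multiplying the sides. Their uniformity with respect to the center follows
from the continuity of the singular values.
}\end{quote}

\tableofcontents

\noindent{\em Keywords:} two step groups, submanifolds, pointwise degree,
surface measure, singular values

\smallskip
\noindent{\em Mathematics Subject Classification}: 28A75 (22E25, 53C17)

\section{Introduction}

In a stratified group, the surface measure that a submanifold gives to a small
ball depends on the position of the tangent space with respect to the
horizontal directions. For hypersurfaces this dependence has been studied in
connection with characteristic points and with perimeter measures,
\cite{CG}, \cite{DGN}, \cite{Mag03}. In higher codimension the position of
$T_x\Sigma$ is recorded by an integer, the {\em degree} $d_\Sigma(x)$, which
goes back to 0.6~B of \cite{Gr} and was given an algebraic form in \cite{MV}.

At points of maximum degree of a $C^{1,1}$ submanifold, the measure of a ball
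of radius $r$ is of order $r^{d_\Sigma(x)}$, \cite{MV}. The main theorem of
Magnani's paper \cite{Mag10} states that in step two this holds at all points,
with constants that are locally uniform among points of equal degree. Our
purpose is to give a simpler proof of that theorem. We state it in the slightly
stronger form that the argument produces. Here $B_{z,r}$ is the open ball of a
homogeneous distance, and $\tilde\mu_p$ is the surface measure induced by an
arbitrary Riemannian metric $\tilde g$ on the group.

\begin{The}\label{main}
Let $\Sigma$ be a $p$-dimensional $C^{1,1}$ submanifold of a two step graded
group $\G$ and let $x\in\Sigma$. There are a neighbourhood $U$ of $x$ and
constants $c_1,c_2,r_0>0$ such that
\begin{equation}\label{est}
c_1\,r^{d_\Sigma(z)}\leq\tilde\mu_p(\Sigma\cap B_{z,r})\leq c_2\,r^{d_\Sigma(x)}
\end{equation}
for all $z\in\Sigma\cap U$ and all $0<r<r_0$.
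\end{The}

Stratified groups are graded, so restricting \eqref{est} to the points with
$d_\Sigma(z)=d_\Sigma(x)$ gives exactly Theorem~1.1 of \cite{Mag10}.

Let us compare the two arguments. In \cite{Mag10} one chooses a graded basis
adapted to the horizontal part of $T_x\Sigma$, writes $\Sigma$ as a graph in
the resulting coordinates, shows that certain derivatives of the graph vanish,
and rescales the area integral. This gives the estimates at $z=x$. To move the
center, one then constructs Lipschitz frames for the horizontal tangent spaces
over the set of points of degree $d_\Sigma(x)$, and follows the adapted graphs
as $z$ varies in this set.

We use instead a single chart $\Phi$, which is not adapted to the group in any
way. Taylor's formula gives
\[
\rho\big(\Phi(u),\Phi(u+w)\big)^2\simeq|w|^2+|A_uw|,
\]
where $\rho$ is the homogeneous distance and $A_u$ is a linear map of rank
$d_\Sigma(\Phi(u))-p$ that depends continuously on $u$. Hence balls are
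comparable to boxes, with sides $r^2/\max\{r,\sigma_i\}$, where the $\sigma_i$
are the singular values of $A_u$. All centers are treated at once. The axes of
the boxes may jump as $u$ varies, but this is harmless, since a volume does not
depend on them. Thus no frames, no rescaling and no distinction between types
of points are needed.

Two ingredients are shared with \cite{Mag10}: the expression of the degree as a
dimension, see Remark~\ref{rank}, and the observation that a quadratic Taylor
remainder has the size allowed to the second layer. Comparing balls with boxes
is the classical method of Nagel, Stein and Wainger \cite{NSW}. Karmanova and
Vodopyanov \cite{KV} measure balls on level sets of contact mappings by first
intersecting them with the tangent plane, and this is close in spirit to our
linearization. For estimates of the perimeter measure that are uniform near
characteristic points, see \cite{CG} and \cite{DGN}. No result of these papers
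is used below.

The principal application of the estimates in \cite{Mag10} is the negligibility
of points of lower degree, which is needed in the area formula for the
spherical Hausdorff measure $\cS^d$, \cite{MV}, \cite{Mag19}. For related
results in higher step, see \cite{MTV} and \cite{CEM}. The lower bound in
\eqref{est} yields this application by a packing argument.

\begin{Cor}\label{negl}
Let $\Sigma$ be as in Theorem~\ref{main}. For each integer $k\geq1$, the set
$Z_k=\{z\in\Sigma\mid d_\Sigma(z)\leq k\}$ has finite $\cS^k$ measure near
every point of $\Sigma$. In particular, if $d=\max_\Sigma d_\Sigma$, then the
points of degree less than $d$ form an $\cS^d$-negligible set.
\end{Cor}

We do not discuss the separate result of \cite{Mag10} on limits of rescaled
$C^2$ submanifolds. The examples of Section~\ref{remarks} show that neither the
regularity nor the assumption on the step can be relaxed in
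Theorem~\ref{main}.

\section{Basic notions}\label{basic}

We write $a\simeq b$ if $C^{-1}b\leq a\leq Cb$. The constant $C$ may change from
line to line. It may depend on the group, on the metrics and on the chart
chosen below, but never on variable points or radii.

A {\em two step graded group} $\G$ is a connected and simply connected Lie
group with Lie algebra $V_1\oplus V_2$, where $V_2$ is central and
$[V_1,V_1]\subset V_2$. It is {\em stratified} if $[V_1,V_1]=V_2$. We identify
$\G$ with its Lie algebra by the exponential map, so that
$zy=z+y+\frac12[z,y]$ and $z^{-1}=-z$. Left translations are then affine maps:
\begin{equation}\label{affine}
z^{-1}y=L_z(y-z),\qquad\text{where}\quad L_zv=v-\tfrac12[z,v].
\end{equation}
The linear map $L_z$ has inverse $L_{-z}$. Being the differential of
$y\mapsto z^{-1}y$, it gives the left invariant identification of $T_z\G$ with
the Lie algebra. We fix a Euclidean norm $|\cdot|$ for which $V_1$ and $V_2$
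are orthogonal, and denote the two projections by $\pi_1$ and $\pi_2$. The
dilations are $\delta_r=r\pi_1+r^2\pi_2$.

\begin{Def}[Homogeneous distance]
A continuous, left invariant distance $\rho$ on $\G$ is {\em homogeneous} if
$\rho(\delta_ry,\delta_rz)=r\rho(y,z)$ for all $y,z\in\G$ and $r>0$. We fix
one, and set $B_{z,r}=\{y\in\G\mid\rho(z,y)<r\}$.
\end{Def}

The functions $\rho(0,y)^2$ and $|\pi_1y|^2+|\pi_2y|$ are comparable on the
Euclidean unit sphere by compactness, and hence on all of $\G$ by homogeneity.
In particular $\rho$ induces the Euclidean topology. On a bounded set we also
have $|\pi_2y|^2\leq C|\pi_2y|$, and therefore
\begin{equation}\label{norm}
\rho(0,y)^2\simeq|y|^2+|\pi_2y|\qquad\text{for $y$ in any fixed bounded set.}
\end{equation}

\begin{Def}[Degree]
A wedge product of $p-j$ vectors of $V_1$ and $j$ vectors of $V_2$ has degree
$p+j$. This defines a grading of $\Lambda_p(V_1\oplus V_2)$. If
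$t_1,\ldots,t_p$ is a basis of $L_z(T_z\Sigma)$, then $d_\Sigma(z)$ is the
highest degree of a nonzero component of $t_1\wedge\cdots\wedge t_p$.
\end{Def}

\begin{Rem}\label{rank}
We have $d_\Sigma(z)=p+s$, where $s=\dim\pi_2L_z(T_z\Sigma)$. Indeed, choose
the basis with $t_{s+1},\ldots,t_p\in V_1$, so that
$\pi_2t_1,\ldots,\pi_2t_s$ are linearly independent. Substitute
$t_i=\pi_1t_i+\pi_2t_i$ for $i\leq s$ and expand the wedge product. The term
$\pi_2t_1\wedge\cdots\wedge\pi_2t_s\wedge t_{s+1}\wedge\cdots\wedge t_p$ is
nonzero and has degree $p+s$, while all other terms have lower degree.
\end{Rem}

As in \cite{Mag10}, submanifolds are embedded, and we assume $p\geq1$. Near
$x$, a $C^{1,1}$ submanifold $\Sigma$ is a Euclidean graph over $T_x\Sigma$ of
a function with Lipschitz differential. This provides an open ball
$\Omega\subset\R^p$ centered at $0$ and a $C^{1,1}$ chart $\Phi$ from $\Omega$
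onto a bounded, relatively open subset of $\Sigma$, with $\Phi(0)=x$ and
\begin{equation}\label{chart}
|\Phi(u+w)-\Phi(u)|\simeq|w|,\qquad
|\Phi(u+w)-\Phi(u)-d\Phi(u)w|\leq C|w|^2
\end{equation}
whenever $u,u+w\in\Omega$. In this chart $\tilde\mu_p$ has a continuous
positive density with respect to the Lebesgue measure $\cL^p$. After shrinking
$\Omega$, we thus have
\begin{equation}\label{area}
\tilde\mu_p(\Phi(E))\simeq\cL^p(E)\qquad\text{for all Borel sets $E\subset\Omega$.}
\end{equation}

\section{Boxes and blow-up estimates}

{\sc Proof of Theorem~\ref{main}.}
For $u\in\Omega$, define the linear map
\[
A_u=\pi_2\circ L_{\Phi(u)}\circ d\Phi(u):\R^p\longrightarrow V_2 .
\]
Let $\sigma_1(u)\geq\cdots\geq\sigma_p(u)\geq0$ be its singular values, namely
the square roots of the eigenvalues of $A_u^*A_u$. By Remark~\ref{rank},
exactly $d_\Sigma(\Phi(u))-p$ of them are nonzero. The ordered eigenvalues of a
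symmetric matrix depend continuously on the matrix. Shrinking $\Omega$, we may
therefore assume that, for some constant $M$,
\begin{equation}\label{sing}
\tfrac12\,\sigma_i(0)\leq\sigma_i(u)\leq M\qquad
\text{for all $u\in\Omega$ and $i=1,\ldots,p$.}
\end{equation}

\smallskip
{\em The distance in the chart.}
Let $u,u+w\in\Omega$, and set $z=\Phi(u)$ and $y=z^{-1}\Phi(u+w)$. By
\eqref{affine} we have $y=L_z\big(\Phi(u+w)-\Phi(u)\big)$. The maps $L_z$ and
$L_z^{-1}$ are bounded uniformly in $u$, so \eqref{chart} gives
\[
|y|\simeq|w|\qquad\text{and}\qquad|\pi_2y-A_uw|\leq C|w|^2 .
\]
By the second inequality, each of $|w|^2+|\pi_2y|$ and $|w|^2+|A_uw|$ is at
most $1+C$ times the other. Since $\rho(z,\Phi(u+w))=\rho(0,y)$, it follows
from \eqref{norm} that
\begin{equation}\label{dist}
\rho\big(\Phi(u),\Phi(u+w)\big)^2\simeq|w|^2+|A_uw| .
\end{equation}

\smallskip
{\em Balls are comparable to boxes.}
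Let $w_1,\ldots,w_p$ be the coordinates of $w$ in an orthonormal basis of
eigenvectors of $A_u^*A_u$, so that $|A_uw|^2=\sum_i\sigma_i(u)^2w_i^2$. Up to
constants depending only on $p$, the right side of \eqref{dist} is the largest
of the $2p$ numbers $w_i^2$ and $\sigma_i(u)|w_i|$. All of these are less than
$t^2$ precisely when $w$ belongs to
\[
\Bx_u(t)=\Big\{w\in\R^p\;\Big|\;|w_i|<\frac{t^2}{\max\{t,\sigma_i(u)\}}
\ \text{ for }i=1,\ldots,p\Big\}.
\]
Hence there is $\lambda\geq1$ such that, for all $u,u+w\in\Omega$ and $r>0$,
\begin{equation}\label{box}
w\in\Bx_u(r/\lambda)\ \Longrightarrow\ \Phi(u+w)\in B_{\Phi(u),r}
\ \Longrightarrow\ w\in\Bx_u(\lambda r).
\end{equation}

Let $2\ep$ be the radius of $\Omega$. Choose $0<r_0<\ep/\sqrt p$ so small that
$\Sigma\cap B_{x,2r_0}\subset\Phi(\{|u|<\ep\})$, and put $U=B_{x,r_0}$. Let
$z\in\Sigma\cap U$ and $0<r<r_0$. Then $z=\Phi(u)$ with $|u|<\ep$, and both
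$\Sigma\cap B_{z,r}\subset\Phi(\Omega)$ and $u+\Bx_u(r/\lambda)\subset\Omega$.
So \eqref{box} says that
\[
u+\Bx_u(r/\lambda)\subset\Phi^{-1}(B_{z,r})\subset u+\Bx_u(\lambda r).
\]
The sides of these two boxes differ from those of $\Bx_u(r)$ by a factor of at
most $\lambda^2$. Taking volumes and using \eqref{area}, we obtain
\begin{equation}\label{product}
\tilde\mu_p(\Sigma\cap B_{z,r})\simeq
\prod_{i=1}^p\frac{r^2}{\max\{r,\sigma_i(u)\}} .
\end{equation}

\smallskip
{\em Counting the powers of $r$.}
Every factor in \eqref{product} is at most $r$. For the $d_\Sigma(x)-p$ indices
with $\sigma_i(0)>0$, the factor is also at most $2r^2/\sigma_i(0)$, by
\eqref{sing}. This proves the upper bound in \eqref{est}. On the other hand, a
factor equals $r$ if $\sigma_i(u)=0$, and each of the remaining
$d_\Sigma(z)-p$ factors is at least $r^2/\max\{r_0,M\}$. This proves the lower
bound. $\Box$

\bigskip
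{\sc Proof of Corollary~\ref{negl}.}
Fix $x\in\Sigma$, keep the notation of the previous proof, and let
$0<r<\min\{1,r_0\}$. Suppose that $z_1,\ldots,z_N\in Z_k\cap U$ have mutual
distances at least $2r$. The sets $\Sigma\cap B_{z_j,r}$ are disjoint and
contained in $\Phi(\Omega)$, so \eqref{est} gives
\[
Nc_1r^k\leq\tilde\mu_p(\Phi(\Omega))<\infty .
\]
If $N$ is maximal, the balls $B_{z_j,2r}$ cover $Z_k\cap U$. Letting $r\to0$,
we get $\cS^k(Z_k\cap U)<\infty$. Countably many such neighbourhoods cover
$\Sigma$, hence $\cS^{k+1}(Z_k)=0$. The last assertion is the case $k=d-1$, and
it is trivial if $d=1$. $\Box$

\section{Some remarks}\label{remarks}

\begin{Rem}
Formula \eqref{product} holds with the same constants for all
$z\in\Sigma\cap U$, whatever their degree. In particular,
\[
\tilde\mu_p(\Sigma\cap B_{z,2r})\leq C\,\tilde\mu_p(\Sigma\cap B_{z,r})
\qquad\text{for $z\in\Sigma\cap U$ and $0<r<r_0/2$,}
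\]
so the surface measure is locally doubling with respect to $\rho$.
\end{Rem}

\begin{Exa}
Consider the Heisenberg group $\Heis^1$, with an orthonormal basis
$e_1,e_2\in V_1$, $e_3\in V_2$ and $[e_1,e_2]=2e_3$. Let $\Sigma=V_1$, $x=0$
and $\Phi(u)=u$. Then $A_uw=(u_2w_1-u_1w_2)e_3$ has singular values $|u|$ and
$0$, and \eqref{product} reads
\[
\tilde\mu_2(\Sigma\cap B_{u,r})\simeq\frac{r^3}{\max\{r,|u|\}} .
\]
The degree is $2$ at the origin and $3$ elsewhere. Thus neither of the two
exponents in \eqref{est} can be replaced by the other.
\end{Exa}

\begin{Exa}
For $0<\alpha<1$, the $C^{1,\alpha}$ curve $t\mapsto te_1+|t|^{1+\alpha}e_3$ in
$\Heis^1$ has degree one at the origin. By \eqref{norm}, for small $r$ its
length inside $B_{0,r}$ is of order $r^{2/(1+\alpha)}=o(r)$, so the lower bound
in \eqref{est} fails. The same happens for a smooth curve in a stratified group
of step three. If $X$ and $Z$ are nonzero vectors of the first and of the third
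layer, then $t\mapsto\exp(tX+t^2Z)$ has degree one at the origin, and its length
inside $B_{0,r}$ is of order $r^{3/2}$. In both cases the Taylor remainder is
too large to be absorbed, as it was in \eqref{dist}.
\end{Exa}

\end{document}
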